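# A plane-wave proof of the fractional Piola identity, and polyconvexity in fractional spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the fractional Piola identity of Bellido, Cueto and Mora-Corral. After Fourier inversion, the identity says that a determinant vanishes when one row is the sum of the others. We deduce the weak continuity of the minors of the fractional gradient and the existence of minimizers of polyconvex energies, without the embedding theory of Bessel spaces. The existence theorem, as originally stated, includes a range of exponents in which it is false. We give a counterexample for that whole range and prove the theorem in every other case.

## 1. Introduction

For $0<s<1$, the Riesz $s$-fractional gradient of $u\in C_c^\infty(\mathbb R^n,\mathbb R^n)$ is
$$
D^su(x)=c_{n,s}\int_{\mathbb R^n}\frac{u(x)-u(y)}{|x-y|^{n+s}}\otimes\frac{x-y}{|x-y|}\,dy .
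$$
Shieh and Spector [17, 18] studied the associated space $H^{s,p}$ and, in the scalar convex case, minimized
$$
I(u)=\int_{\mathbb R^n}W(x,u(x),D^su(x))\,dx \tag{1.1}
$$
among functions prescribed outside a bounded open set. Bellido, Cueto and Mora-Corral [5] treated integrands that are polyconvex in the sense of Ball [2]. Their central result is the fractional Piola identity $\operatorname{Div}^s\operatorname{cof}D^su=0$, with its version for submatrices [5, Th. 4.2]. From it they derive the weak continuity of minors [5, Th. 5.2] and the existence of minimizers [5, Th. 6.1].

The proof of the identity in [5] estimates an integral with several singular points by reflecting pieces of spheres. The shortest alternative we know writes $D^s$ and $\operatorname{div}^s$ as classical operators composed with a Riesz potential and then invokes the classical theorems. This reduction appears in [5, Rem. 5.1] and was developed by Kreisbeck and Schönberger [11]. It was applied to the Piola identity and to polyconvexity in [7], for truncated kernels. As noted there, the Riesz kernel is less convenient, since it is not integrable and does not preserve compact supports.

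Our proof uses one property of $D^s$: it multiplies the plane wave $e^{i\xi\cdot x}$ by a vector parallel to $\xi$. The identity then follows from Fubini's theorem. It needs no principal values, Riesz potentials or integration by parts, and it does not use the classical Piola identity. The symbol of $D^s$ is known [17], and symbols have been used to verify linear nonlocal identities [10]. The role of linearly dependent frequencies is familiar from the compensated compactness of Murat and Tartar [15, 19].

The passage to minimizers is shortened as well. One heat kernel estimate replaces the embedding theorems. One induction treats all minors, with no fractional product rule and no Sobolev exponents. For this step we borrow from [11] the fact that fractional gradients are locally gradients, and from [9, 13] the idea of composing with a bounded function.

The existence theorem needs a correction. For $sp<n$, [5, Th. 6.1] assumes that $W$ controls $|\operatorname{cof}F|^q$ for some $q>\frac{p^*}{p^*-1}$, where $p^*=\frac{np}{n-sp}$. This allows
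$$
n-1\le p<n,\qquad \frac{p^*}{p^*-1}<q<\frac n{n-1}, \tag{1.2}
$$
for instance $n=3$, $p=2$, $s=\frac34$, $q=\frac75$. We show that minimizers can fail to exist for every choice of exponents in (1.2). The gap in [5] is that its Lemma 5.1, proved for $q\ge\frac p{p-1}$, is later used without that restriction.

We prove the existence theorem in all cases outside (1.2), under weaker coercivity when $n\le p<n/s$. In the range $p<n$, $\frac n{n-1}\le q<\frac p{p-1}$, which the argument of [5] does not reach, we follow [7] in quoting a theorem of Müller, Qi and Yan [14] on classical gradients. That theorem is used in no other case.

Section 2 fixes the setting, and Section 3 computes $D^s$ on plane waves and draws two consequences. Section 4, which needs only Lemma 3.1, proves the Piola identity. Section 5 deals with weak continuity. Section 6 contains the existence theorem and the counterexample.

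## 2. Functional analysis framework

Throughout, $0<s<1$, $1<p<\infty$ and $p'=\frac p{p-1}$. Integrals and norms $\|\cdot\|_r$ are over $\mathbb R^n$ unless otherwise indicated. Set
$$K(z)=c_{n,s}\frac z{|z|^{n+s+1}}.$$
The value of the real constant $c_{n,s}\neq0$ plays no role. For a bounded Lipschitz function $f$ and a bounded Lipschitz field $\phi$,
$$
D^sf(x)=\int\big(f(x)-f(x-z)\big)K(z)\,dz,\qquad
\operatorname{div}^s\phi(x)=\int\big(\phi(x)-\phi(x-z)\big)\cdot K(z)\,dz. \tag{2.1}
$$
These integrals converge absolutely. They agree with the principal values used in [5] because $\int_{|z|>\varepsilon}K=0$. For a vector-valued $u$, the rows of $D^su$ are the $D^su_i$. The operators $\operatorname{Div}^s$ and $\operatorname{Div}$ act on matrices row by row.

For $0<\alpha<1$, $1\le r\le\infty$ and $f\in W^{1,r}(\mathbb R^n)$, the bound $\|f-f(\cdot-z)\|_r\le\min\{2\|f\|_r,|z|\,\|Df\|_r\}$ gives
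$$
\int\frac{\|f-f(\cdot-z)\|_r}{|z|^{n+\alpha}}\,dz\le C\|f\|_r^{1-\alpha}\|Df\|_r^{\alpha}. \tag{2.2}
$$

As in [17, 6], $H^{s,p}$ consists of those $u\in L^p$ for which there are $u_j\in C_c^\infty$ such that $u_j\to u$ in $L^p$ and $D^su_j$ converges in $L^p$. The last limit is called $D^su$. It is independent of the sequence, since $\int\varphi\,D^sf=-\int f\,D^s\varphi$ for test functions. This is the Bessel space used in [5]; see [17, Th. 1.7].

With the norm $\|u\|_p+\|D^su\|_p$, the space $H^{s,p}$ is a closed subspace of a product of $L^p$ spaces, so it is reflexive. By (2.2) it contains $W^{1,p}$, on which $D^s$ is still given by (2.1). For $\Omega$ bounded and open and $g\in H^{s,p}(\mathbb R^n,\mathbb R^n)$, we put
$$
H^{s,p}_g(\Omega)=\{u\in H^{s,p}(\mathbb R^n,\mathbb R^n):u=g\text{ a.e. in }\Omega^c\}.
$$

## 3. Calculus in $H^{s,p}$

By (2.1), $D^s$ multiplies $e^{i\xi\cdot x}$ by the vector
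$$
m(\xi):=\int(1-e^{-i\xi\cdot z})K(z)\,dz .
$$

**Lemma 3.1.** *There are $C<\infty$ and a real $\kappa\ne0$ such that, for all $\xi\neq0$,*
$$
\int|1-e^{-i\xi\cdot z}|\,|K(z)|\,dz=C|\xi|^s,\qquad m(\xi)=i\kappa|\xi|^{s-1}\xi .
$$

*Proof.* A rotation and a dilation reduce both claims to $\xi=e_1$. The integral is finite because $|1-e^{-iz_1}|\le\min\{2,|z|\}$. For $l\ge2$, the $l$-th component of $m(e_1)$ vanishes, its integrand being odd in $z_l$. After integration in $z_2,\dots,z_n$, the first component becomes a positive multiple of $i\,c_{n,s}\int_0^\infty t^{-1-s}\sin t\,dt$. This last integral is positive since $t^{-1-s}$ decreases. ∎

We normalize the Fourier transform so that $f(x)=\int\hat f(\xi)e^{i\xi\cdot x}d\xi$. Lemma 3.1 and Fubini's theorem give
$$
D^sf(x)=\int m(\xi)\hat f(\xi)e^{i\xi\cdot x}\,d\xi,\qquad f\in C_c^\infty. \tag{3.1}
$$
The rest of this section is needed only from Section 5 on. The next statement is due to [11, Prop. 3.1].

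**Lemma 3.2.** *For each $u\in H^{s,p}$ there is $v\in W^{1,p}_{\rm loc}(\mathbb R^n)$ with $Dv=D^su$.*

*Proof.* If $u\in C_c^\infty$, take $v(x)=\kappa\int|\xi|^{s-1}\hat u(\xi)e^{i\xi\cdot x}d\xi$. In general, approximate $u$ by test functions and subtract from each corresponding $v$ its mean on the unit ball. By the classical Poincaré inequality, the resulting sequence is Cauchy in $W^{1,p}$ of every ball. ∎

We also use the following multiple of $(-\Delta)^{(1-s)/2}$:
$$
\Lambda f(x)=\beta\int\frac{f(x)-f(x-z)}{|z|^{n+1-s}}\,dz .
$$
By rotation and dilation, we can choose $\beta\in\mathbb R$ so that $\Lambda$ multiplies $e^{i\xi\cdot x}$ by $\kappa^{-1}|\xi|^{1-s}$. Inequality (2.2) gives
$$
\|\Lambda f\|_r\le C\|f\|_r^{s}\|Df\|_r^{1-s}. \tag{3.2}
$$

The following compactness result is known [18, 6, 4]. We prove it with a heat kernel estimate of pseudo-Poincaré type (compare [12]).

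**Lemma 3.3.** *Let $w_j\in H^{s,p}$ vanish outside a bounded open set $\Omega$, and let $\{D^sw_j\}$ be bounded in $L^p$. Then $\{w_j\}$ is relatively compact in $L^p$.*

*Proof.* Let $G_t(x)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$. For $w\in C_c^\infty$, a comparison of Fourier transforms shows that
$$
\partial_t(G_t*w)=\Delta G_t*w=\sum_{l=1}^n(\Lambda\partial_lG_t)*(D^sw)_l .
$$
By (3.2), $\|\Lambda\partial_lG_t\|_1\le Ct^{s/2-1}$. Integration in $t$ yields
$$
\|w-G_t*w\|_p\le Ct^{s/2}\|D^sw\|_p, \tag{3.3}
$$
and this extends to $H^{s,p}$ by density.

Hölder's inequality gives $\|G_t*w_j\|_{L^p(\Omega)}\le(4\pi t)^{-n/2}|\Omega|\,\|w_j\|_p$. Hence (3.3) with $t$ large shows that $\{w_j\}$ is bounded in $L^p$. For each fixed $t$, the sequence $\{G_t*w_j\}$ is then relatively compact in $L^p(\Omega)$ by the Arzelà–Ascoli theorem. By (3.3), it approximates $\{w_j\}$ uniformly in $j$ as $t\to0$. ∎

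## 4. Fractional Piola identity

**Definition 4.1.** Fix $1\le k\le n$ and indices $i_1<\dots<i_k$ and $j_1<\dots<j_k$ in $\{1,\dots,n\}$.

a) For $F\in\mathbb R^{n\times n}$, $M(F)$ is the submatrix with rows $i_1,\dots,i_k$ and columns $j_1,\dots,j_k$. We call $\mu(F)=\det M(F)$ a minor of order $k$.

b) For $G\in\mathbb R^{k\times k}$, $\bar M(G)$ is the $n\times n$ matrix with $G$ in those positions and zeros elsewhere.

c) $\sigma(F)$ is row $i_1$ of $\bar M(\operatorname{cof}M(F))$.

d) For $b_1,\dots,b_k\in\mathbb C^n$, $A(b_1,\dots,b_k)$ is the determinant whose $l$-th row consists of the entries $j_1,\dots,j_k$ of $b_l$.

Write $F_i$ for the rows of $F$. Expansion along the first row gives
$$
\sigma(F)\cdot b=A(b,F_{i_2},\dots,F_{i_k}),\qquad \sigma(F)\cdot F_{i_1}=\mu(F). \tag{4.1}
$$

**Theorem 4.1.** *Let $u\in C_c^\infty(\mathbb R^n,\mathbb R^n)$. Then, at every point of $\mathbb R^n$,*
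$$
\operatorname{Div}^s\bar M(\operatorname{cof}M(D^su))=0\qquad\text{and}\qquad\operatorname{Div}\bar M(\operatorname{cof}M(D^su))=0 .
$$

*Proof.* For $k=1$ the matrix is constant, so let $k\ge2$. Up to sign and a relabelling of the components of $u$, every nonzero row has the form $S=\sigma(D^su)$. Put
$$\eta=\xi_2+\dots+\xi_k,\qquad U=\hat u_{i_2}(\xi_2)\cdots\hat u_{i_k}(\xi_k).$$
By (4.1), (3.1) and multilinearity,
$$
S(x)\cdot b=\int_{(\mathbb R^n)^{k-1}}A\big(b,m(\xi_2),\dots,m(\xi_k)\big)\,e^{i\eta\cdot x}\,U\,d\xi_2\cdots d\xi_k. \tag{4.2}
$$
Since $U$ decays rapidly, $S$ is smooth, bounded and Lipschitz. Insert (4.2), with $b=K(z)$, into (2.1) and integrate first in $z$:
$$
\operatorname{div}^sS(x)=\int_{(\mathbb R^n)^{k-1}}A\big(m(\eta),m(\xi_2),\dots,m(\xi_k)\big)\,e^{i\eta\cdot x}\,U\,d\xi_2\cdots d\xi_k .
$$
Fubini's theorem applies because, by Lemma 3.1, the $z$-integral of the absolute value is at most $C|\eta|^s|\xi_2|^s\cdots|\xi_k|^s|U|$, which is integrable.

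The $k$ vectors $m(\eta),m(\xi_2),\dots,m(\xi_k)$ lie in the complex span of the $k-1$ vectors $\xi_2,\dots,\xi_k$. The integrand is therefore zero. Differentiating (4.2) gives the same formula for $\operatorname{div}S$, with $i\eta$ in place of $m(\eta)$, and it vanishes for the same reason. ∎

## 5. Weak continuity of the determinant

In this section $p\ge n-1$, $B$ is a ball and $T=\arctan$. The order of a minor satisfies either $k\le p$ or $k=n>p$.

**Lemma 5.1.** *Let $u\in H^{s,p}(\mathbb R^n,\mathbb R^n)$, let $v\in W^{1,p}(B,\mathbb R^n)$ satisfy $Dv=D^su$, and set $w=v_{i_1}$. If $k=n>p$, assume that $\operatorname{cof}D^su\in L^q(B)$ for some $q\ge\frac n{n-1}$. Then*
$$
\int_B\varphi\,T'(w)\,\mu(D^su)\,dx=-\int_BT(w)\,\sigma(D^su)\cdot D\varphi\,dx,\qquad\varphi\in C_c^\infty(B). \tag{5.1}
$$

*Proof.* The map $\sigma$ is polynomial of degree $k-1\le p$, so $u\mapsto\sigma(D^su)$ is continuous from $H^{s,p}$ to $L^1(B)$. By Theorem 4.1 and density,
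$$\int_B\sigma(D^su)\cdot D\psi\,dx=0,\qquad \psi\in C_c^\infty(B).$$
If $k\le p$ or $q\ge p'$, then $\sigma(D^su)\in L^{p'}(B)$, and this equality extends to $\psi\in W_0^{1,p}(B)$. Take $\psi=\varphi\,T(w)$ and use (4.1).

There remains the case $k=n>p$ with $\frac n{n-1}\le q<p'$. Here we quote [14, Th. 3.2]: if $v\in W^{1,p}(B,\mathbb R^n)$ and $\operatorname{cof}Dv\in L^q(B)$, with $p\ge n-1$ and $q\ge\frac n{n-1}$, then
$$
\operatorname{div}\big((\operatorname{cof}Dv)^{\mathsf T}g(v)\big)=(\operatorname{div}g)(v)\det Dv
$$
in distributions, for every $g\in C^1(\mathbb R^n,\mathbb R^n)$ with bounded gradient. The choice $g(y)=(T(y_1),0,\dots,0)$ gives (5.1). ∎

**Theorem 5.2.** *Let $u_j\rightharpoonup u$ in $H^{s,p}(\mathbb R^n,\mathbb R^n)$, and let $\mu$ be a minor of order $k$ with $\mu(D^su_j)\rightharpoonup\theta$ in $L^1(B)$. If $k=n>p$, assume that $\{\operatorname{cof}D^su_j\}$ is bounded in $L^q(B)$ for some $q\ge\frac n{n-1}$. Then $\theta=\mu(D^su)$ a.e. in $B$.*

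*Proof.* We use induction on $k$, the case $k=1$ being clear. The sequence $\sigma(D^su_j)$ is bounded in $L^{p'}(B)$ if $k\le p$, and in $L^q(B)$ otherwise. Its nonzero entries are, up to sign, minors of order $k-1\le p$. By weak compactness and the induction hypothesis, it converges weakly to $\sigma(D^su)$. When $k=n>p$, the same argument applied to each row gives $\operatorname{cof}D^su\in L^q(B)$.

Take $v_j$ and $v$ from Lemma 3.2, with zero mean on $B$, and let $w_j$ and $w$ be their $i_1$-th components. By the Poincaré inequality and Rellich's theorem, $w_j\to w$ a.e. along a subsequence. A weakly convergent sequence in $L^1(B)$ times a uniformly bounded, a.e. convergent one converges weakly to the product of the limits, by Egorov's theorem and equiintegrability. We may therefore pass to the limit in (5.1) for $u_j$, and then apply (5.1) to $u$:
$$
\int_B\varphi\,T'(w)\,\theta\,dx=-\int_BT(w)\,\sigma(D^su)\cdot D\varphi\,dx=\int_B\varphi\,T'(w)\,\mu(D^su)\,dx .
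$$
Since $\varphi$ is arbitrary and $T'>0$, the claim follows. ∎

Minors of order $k<p$ are bounded in $L^{p/k}(\mathbb R^n)$, so they converge weakly in that space. Thus Theorem 5.2 contains parts a) and b) of [5, Th. 5.2], and part c) outside (1.2).

## 6. Existence of minimizers

Let $\vec\mu(F)\in\mathbb R^\tau$ list all the minors of $F$. A function of $F$ is *polyconvex* if it equals $\Phi(\vec\mu(F))$ for some convex $\Phi:\mathbb R^\tau\to\mathbb R\cup\{\infty\}$.

**Theorem 6.1.** *Let $0<s<1$, $p>1$ and $p\ge n-1$. Let $W:\mathbb R^n\times\mathbb R^n\times\mathbb R^{n\times n}\to\mathbb R\cup\{\infty\}$ satisfy:*

*a) $W$ is measurable for the product of the Lebesgue $\sigma$-algebra in $x$ and the Borel $\sigma$-algebra in $(y,F)$.*

*b) For a.e. $x$, the function $W(x,\cdot,\cdot)$ is lower semicontinuous.*

*c) $W(x,y,\cdot)$ is polyconvex for a.e. $x$ and all $y$.*

*d) For a.e. $x$ and all $(y,F)$,*
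$$
W(x,y,F)\ge a(x)+c|F|^p+\begin{cases}0&\text{if }p>n,\\ h(|\det F|)&\text{if }p=n,\\ c|\operatorname{cof}F|^q+h(|\det F|)&\text{if }p<n,\end{cases}
$$
*where $a\in L^1(\mathbb R^n)$, $c>0$, $q\ge\frac n{n-1}$, and $h:[0,\infty)\to[0,\infty)$ is Borel with $h(t)/t\to\infty$ as $t\to\infty$.*

*Let $\Omega$ be bounded and open, and let $u_0\in H^{s,p}(\mathbb R^n,\mathbb R^n)$. If the functional (1.1) is finite somewhere on $H^{s,p}_{u_0}(\Omega)$, then it attains its minimum there.*

Since $sp\ge n$ implies $p>n$, this covers every case of [5, Th. 6.1] outside (1.2).

Lower semicontinuity will come from the usual Jensen argument (see [16]), based on the fundamental theorem on Young measures [1], [8, Ch. 8] in the following form. Let $u_j\to u$ in $L^p(B)$, and let $\{F_j\}$ be bounded in $L^p(B,\mathbb R^{n\times n})$. Then there are a subsequence and a measurable family $(\nu_x)_{x\in B}$ of probability measures on $\mathbb R^{n\times n}$ with two properties:

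(i) For every $V\ge0$ satisfying a) and b),
$$\int_B\int V(x,u(x),F)\,d\nu_x(F)\,dx\le\liminf_j\int_BV(x,u_j,F_j)\,dx.$$

(ii) If $\psi$ is continuous and $\psi(F_j)\rightharpoonup\theta$ in $L^1(B)$, then for a.e. $x$ the function $\psi$ is $\nu_x$-integrable, with integral $\theta(x)$.

*Proof of Theorem 6.1.* Let $\{u_j\}$ be a minimizing sequence. By d), $\{D^su_j\}$ is bounded in $L^p$. Lemma 3.3, applied to $u_j-u_0$, and reflexivity give a subsequence converging strongly in $L^p$ and weakly in $H^{s,p}$ to some $u\in H^{s,p}_{u_0}(\Omega)$.

Fix a ball $B$. Each sequence of minors of $D^su_j$ is relatively weakly compact in $L^1(B)$. Indeed, those of order $k<p$ are bounded in $L^{p/k}$. If $k=n-1=p$, they are bounded in $L^q$. If $k=n\ge p$, the criterion of de la Vallée Poussin applies. Theorem 5.2 therefore gives $\vec\mu(D^su_j)\rightharpoonup\vec\mu(D^su)$ in $L^1(B)$. From (i) and (ii), with $F_j=D^su_j$ and $V=W-a$, we obtain
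$$
\int_B\int\big(W(x,u(x),F)-a(x)\big)\,d\nu_x(F)\,dx\le\inf I-\int a,\qquad \int\vec\mu\,d\nu_x=\vec\mu(D^su(x))\ \text{ a.e.}
$$

A convex set in finite dimensions, closed or not, contains the mean of any integrable random vector with values in it. (Otherwise a separating hyperplane through the mean contains the vector almost surely, and one concludes by induction on the dimension.) Apply this to $F\mapsto(\vec\mu(F),W(x,u(x),F))$ and the epigraph of the convex function given by c). For a.e. $x\in B$ we get
$$W(x,u(x),D^su(x))\le\int W(x,u(x),F)\,d\nu_x(F).$$
Hence $\int_B(W(x,u,D^su)-a)\,dx\le\inf I-\int a$. As $B$ increases to $\mathbb R^n$, monotone convergence gives $I(u)\le\inf I$. ∎

### 6.1. An example without minimizers

This subsection shows that the range (1.2) has to be excluded. The construction adapts the cavitation example of Ball and Murat [3]. We write $B_\rho=B(0,\rho)$.

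**Proposition 6.2.** *Let $0<s<1$, $1<p<n$ and $1<q<\frac n{n-1}$. There are a ball $\Omega$ and an integrand $W$, satisfying a)–c) and the inequality in d) with this $q$, such that $I(0)<\infty$ but $I$ has no minimizer in $H_0^{s,p}(\Omega)$.*

*Proof.* Let $r=\max\{p,(n-1)q\}$, so that $r<n$, and set
$$
f(F)=|F|^r+\lambda\big(\det(\mathrm{Id}+F)\big)^2,\qquad \gamma=\inf_{w\in W_0^{1,r}(B_1,\mathbb R^n)}\int_{B_1}f(Dw)\,dx .
$$
The map $w(x)=\frac x{|x|}-x$ is admissible and has $\det(\mathrm{Id}+Dw)=0$ a.e. We can thus fix $\lambda$ so large that $\gamma<\lambda|B_1|$. Define
$$
W(x,y,F)=|y|^p+\begin{cases}f(F)&\text{if }|x|<1,\\ 0&\text{if }1\le|x|<2,\ F=0,\\ \infty&\text{if }1\le|x|<2,\ F\ne0,\\ |F|+|F|^{2n}&\text{if }|x|\ge2.\end{cases}
$$
Conditions a)–c) hold, since $\det(\mathrm{Id}+F)$ is affine in $\vec\mu(F)$. From $q<2$ and $|\det F|\le|\det(\mathrm{Id}+F)|+C(1+|F|^{n-1})$ we get
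$$
|F|^p+|\operatorname{cof}F|^q+|\det F|^q\le C\big(W(x,y,F)+\mathbf 1_{B_1}(x)\big),
$$
which is the inequality in d). We show that $I>\gamma$ everywhere, while $\inf I\le\gamma$ on $H_0^{s,p}(\Omega)$ for a suitable $\Omega$.

*Step 1: $I>\gamma$.* Let $I(u)<\infty$ and take $v$ from Lemma 3.2. Then $v$ is constant on the connected annulus $B_2\setminus\bar B_1$, and $Dv\in L^r(B_1)$. After subtracting that constant, $v\in W_0^{1,r}(B_1,\mathbb R^n)$. Hence $I(u)\ge\gamma+\|u\|_p^p$, which exceeds $\gamma$ if $u\neq0$. Also $I(0)=\lambda|B_1|>\gamma$.

*Step 2: prescribing $D^su$ on $B_2$.* We find a ball $\Omega$ such that, for each $w\in W_0^{1,r}(B_1,\mathbb R^n)$ extended by zero, some $u\in H_0^{s,p}(\Omega)$ satisfies
$$
\begin{gathered}
D^su=Dw+E,\qquad E=0\text{ in }B_2,\\
\|E\|_1+\|E\|_\infty\le C\|w\|_p,\qquad\|u\|_p\le C\|w\|_p^s\|Dw\|_p^{1-s}.
\end{gathered}\tag{6.1}
$$

For $\zeta\in W^{1,p}$ we have $\Lambda\zeta\in H^{s,p}$ and $D^s\Lambda\zeta=D\zeta$ (compare [11]). For test functions this follows from the symbols, and the general case follows from (3.2) and density. We shall cut off $\Lambda\zeta$ and choose $\zeta$ to compensate for the error.

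Fix $\chi\in C_c^\infty(B_3)$ with $\chi=1$ on $B_2$, and let $R\ge3$. For $\zeta\in L^1(B_3,\mathbb R^n)$, extended by zero, put
$$
g_\zeta(x)=\big(1-\chi(x/R)\big)\Lambda\zeta(x)=-\beta\big(1-\chi(x/R)\big)\int_{B_3}\frac{\zeta(y)}{|x-y|^{n+1-s}}\,dy .
$$
This function vanishes on $B_{2R}$, and $|g_\zeta|+|Dg_\zeta|\le C\|\zeta\|_1|x|^{-n-1+s}$. By (2.2),
$$
\|D^sg_\zeta\|_1+\|D^sg_\zeta\|_\infty\le CR^{s-1}\|\zeta\|_1, \tag{6.2}
$$
with $C$ independent of $R$. By Lemma 3.2, there is a unique Lipschitz map $P\zeta$ with $DP\zeta=D^sg_\zeta$ and $P\zeta(0)=0$. By (6.2), we can fix $R$ so large that the linear operator $\zeta\mapsto\chi P\zeta$ has norm at most $\frac12$ on $L^1(B_3,\mathbb R^n)$. Set $\Omega=B_{3R}$.

The equation $\zeta=w+\chi P\zeta$ now has a solution with $\|\zeta\|_1\le2\|w\|_1$. Since $\|\chi P\zeta\|_{W^{1,\infty}}\le C\|w\|_1$, it satisfies $\|\zeta\|_p\le C\|w\|_p$ and $\|D\zeta\|_p\le C\|Dw\|_p$. The map $u=\chi(\cdot/R)\Lambda\zeta=\Lambda\zeta-g_\zeta$ belongs to $H_0^{s,p}(\Omega)$, and
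$$
D^su=D\zeta-DP\zeta=Dw-D\big((1-\chi)P\zeta\big).
$$
Together with (6.2) and (3.2), this gives (6.1).

*Step 3: $\inf I\le\gamma$.* Let $w\in W_0^{1,r}(B_1,\mathbb R^n)$ and $\varepsilon>0$. Fill $B_1$, up to a null set, with disjoint balls $B(x_l,\varepsilon_l)$ of radii $\varepsilon_l\le\varepsilon$, and set $w_\varepsilon(x)=\varepsilon_l\,w\big((x-x_l)/\varepsilon_l\big)$ on each of them. Then $w_\varepsilon\in W_0^{1,r}(B_1,\mathbb R^n)$, $\|w_\varepsilon\|_p\le\varepsilon\|w\|_p$, and $Dw_\varepsilon$ has the same distribution of values as $Dw$. For the maps $u_\varepsilon$ and $E_\varepsilon$ given by (6.1),
$$
I(u_\varepsilon)=\|u_\varepsilon\|_p^p+\int_{B_1}f(Dw)\,dx+\int\big(|E_\varepsilon|+|E_\varepsilon|^{2n}\big)\,dx\longrightarrow\int_{B_1}f(Dw)\,dx
$$
as $\varepsilon\to0$. Taking the infimum over $w$ completes the proof. ∎
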